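\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\aq{\fa_\fq}\def\ah{\fa_\fh}\def\Sq{\Sigma_\fq}
\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cW{\mathcal W}
\def\ds{\mathrm{ds}}\def\cusp{\mathrm{cusp}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{$K$-invariant cusp forms and convergence of cuspidal integrals
for reductive symmetric spaces of arbitrary split rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

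\begin{abstract}
Let $G/H$ be a reductive symmetric space of any split rank. We prove that a $K$-invariant function whose cuspidal integrals converge absolutely and vanish is zero. We determine, in terms of root multiplicities, all spaces on which the cuspidal integrals of Schwartz functions converge. On these spaces the integrals annihilate the discrete series exactly when no discrete series representation is $K$-spherical. For a class of spaces that includes the groups and the spaces $G_\C/G_\R$, we also characterize the discrete series as the cusp forms.
\end{abstract}

\section*{Introduction}

Harish-Chandra proved that on a reductive group the Schwartz functions of the discrete series are precisely the cusp forms \cite{HC}. The search for an analogue on a reductive symmetric space $G/H$ goes back to a proposal of Flensted-Jensen, which was tested on hyperbolic spaces in \cite{AFS}. Van den Ban and Kuit \cite{BK} singled out a class $\cP_\fh$ of minimal parabolic subgroups and attached to $Q\in\cP_\fh$ the cuspidal integrals
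\begin{equation}\label{R}
\cR_Q\phi(g)=\int_{N_Q/N_Q\cap H}\phi(gn)\,dn\qquad(g\in G).
\end{equation}
Let $\cC(G/H)$ be the Schwartz space and $\cC_\ds(G/H)$ the closed span of the $K$-finite functions of the discrete series. Here $K$ is a maximal compact subgroup, stable under the involution that defines $H$. In split rank one, the integrals converge absolutely for $\phi\in\cC(G/H)$, and their joint kernel $\cC_\cusp(G/H)$ lies in $\cC_\ds(G/H)$; see \cite{BK}. Still in split rank one, van den Ban, Kuit and Schlichtkrull \cite[Theorem 1]{BKS} proved that $\cC_\cusp(G/H)^K=0$ and that
\begin{equation}\label{old}
\cC_\cusp(G/H)=\cC_\ds(G/H)\iff\cC_\ds(G/H)^K=0.
\end{equation}

Much less is known in higher rank. Flensted-Jensen and Kuit \cite{FK} proved convergence for $\mathrm{SL}(3,\R)/\mathrm{SO}(1,2)_e$ and $\mathrm{SL}(3,\C)/\mathrm{SU}(1,2)$. They proved divergence for $\mathrm{SL}(3,\mathbb H)/\mathrm{Sp}(1,2)$, which van den Ban had found first. They asked whether cusp forms can usefully be defined beyond split rank one.

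In this article we remove the restriction on the rank from both assertions of \cite[Theorem 1]{BKS}. The first assertion does not even need a growth condition.

\begin{Thm}\label{T1}
Let $\phi$ be a $K$-invariant, locally integrable Borel function on $G/H$. Assume for every $Q\in\cP_\fh$ that $\cR_Q|\phi|$ is locally integrable on $G$ and that $\cR_Q\phi=0$ almost everywhere. Then $\phi=0$ almost everywhere.
\end{Thm}

Injectivity and support theorems for much more rapidly decreasing functions are due to Kuit \cite{Ku}.

Next we settle the question of convergence. Let $\Sq$ be the restricted root system of $G/H$, and let $m_\beta^\pm$ be the signed multiplicities of $\beta\in\Sq$ (see Section \ref{S1}). We call an indivisible root $\beta$ \emph{residual} if
$$
m_\beta^->m_\beta^++2\qquad\text{or}\qquad m_{2\beta}^->m_\beta^++m_{2\beta}^++2 .
$$

\begin{Thm}\label{T2}
The integrals \eqref{R} converge absolutely for all $Q\in\cP_\fh$ and all $\phi\in\cC(G/H)$ if and only if no irreducible component of $\Sq$ of rank at least $2$ contains a residual root.
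\end{Thm}

For example, let $pq\ne0$ and $n=p+q\geq3$. The integrals converge on $\mathrm{SL}(n,\R)/\mathrm{SO}(p,q)_e$ and $\mathrm{SL}(n,\C)/\mathrm{SU}(p,q)$, and they diverge on $\mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(p,q)$.

\begin{Thm}\label{T3}
Assume that the conditions of Theorem \ref{T2} hold. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\cR_Q\phi=0$ for all $Q\in\cP_\fh$ and all $\phi\in\cC_\ds(G/H)$;
\item $\cC_\ds(G/H)^K=0$.
\end{enumerate}
\end{Thm}

In split rank one this is \eqref{old}. In higher rank the joint kernel of the $\cR_Q$ may be larger than $\cC_\ds(G/H)$, and non-minimal parabolic subgroups are needed to cut it down, as they are for groups.

\begin{Thm}\label{T4}
Assume that $\Sq$ spans $\aq^*$ and has no residual root, and that the centralizer of $\aq$ in $\fg$ is compact modulo its center. Then for every $\sigma\theta$-stable parabolic subgroup $P\supseteq A_\fq$ and every $\phi\in\cC(G/H)$ the integral
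$$
\cR_P\phi(g)=\int_{N_P}\phi(gn)\,dn
$$
converges absolutely. Moreover, $\phi\in\cC_\ds(G/H)$ if and only if $\cR_P\phi=0$ for all such $P\neq G$.
\end{Thm}

The hypotheses hold for semisimple groups, for all semisimple spaces $G_\C/G_\R$, and for $\mathrm{SL}(n,\R)/\mathrm{SO}(p,q)_e$. If the hypothesis on the centralizer is dropped, we do not know which integrals should replace the $\cR_P$ in higher rank. That case of the equality $\cC_\cusp=\cC_\ds$ is left open here.

Section \ref{S1} fixes the notation, and Section \ref{S2} collects formulas for the Harish-Chandra transform. The main new ingredient is in Section \ref{S3}: for a non-negative $K$-invariant function, local integrability of the transform forces subexponential growth on a cone. Theorem \ref{T1} is deduced in Section \ref{S4} and Theorem \ref{T2} in Section \ref{S5}. The sufficiency part of Theorem \ref{T2} follows the strategy of \cite{BK}, namely a contour shift followed by domination. Section \ref{S6} contains the proofs of Theorems \ref{T3} and \ref{T4}.

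\section{Notation and preliminaries}\label{S1}

Our setting is that of \cite{BKS}, without the rank condition. Thus $G$ is of the Harish-Chandra class, $\sigma$ is an involution, and $H$ is an essentially connected open subgroup of $G^\sigma$. We put $X=G/H$. When passing to a $\sigma$-stable subgroup $L$ we use the space $L/(L\cap H)_e$.

Let $\theta$ be a Cartan involution commuting with $\sigma$, let $K=G^\theta$, and write $\fg=\fh\oplus\fq=\fk\oplus\fp$. Inner products come from a fixed invariant form. Let $\aq\subseteq\fp\cap\fq$ be maximal abelian, and extend it to a maximal abelian subspace $\fa=\aq\oplus\ah$ of $\fp$, with $\ah\subseteq\fh$. The root systems of $\fa$ and $\aq$ in $\fg$ are $\Sigma$ and $\Sq$. Root spaces of roots in $\Sigma\cap\ah^*$ are contained in $\fh$. For $\beta\in\Sq$, the number $m_\beta^\pm$ is the dimension of the $\pm1$-eigenspace of $\sigma\theta$ in $\fg_\beta$.

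Let $Q$ be a minimal parabolic subgroup containing $A$, with set of roots $\Sigma(Q)$. Let $\rho_Q$ and $\rho_{Q,\fh}$ be the half sums, with multiplicities, of $\Sigma(Q)$ and $\Sigma(Q)\cap\ah^*$. By definition, $Q\in\cP_\fh$ if $\langle\alpha,\rho_{Q,\fh}\rangle\ge0$ for all $\alpha\in\Sigma(Q)$.

A positive system $\Sq^+$ determines simple roots $\Delta$, an open chamber $\aq^+$, and a minimal $\sigma\theta$-stable parabolic subgroup $P_0$. We write $N_0$ for its unipotent radical, $\rho$ for its half sum of roots, and a bar for the image under $\theta$. Let $Y_\beta\in\aq$ be the unit vector with $Y_\beta\perp\ker\beta$ and $\beta(Y_\beta)>0$, and put
$$
\Gamma=\sum_{\beta\in\Delta}\R_{\geq0}Y_\beta,\qquad
J=\prod_{\beta\in\Sq^+}(2\sinh\beta)^{m_\beta^+}(2\cosh\beta)^{m_\beta^-}.
$$
An element of $\aq^*$ is dominant if it is non-negative on $\Gamma$. Closed balls around $0$ are denoted by $B_r$.

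For $x=k\exp(Y)H$ put $\ell(x)=|Y|$ and $\Theta(x)=e^{-\rho(Y)}$, where $\rho$ belongs to a chamber whose closure contains $Y$. Put $\varphi_N=\Theta(1+\ell)^{-N}$. The seminorms of $\cC(X)$ are $\sup\varphi_N^{-1}|D\phi|$, with $D\in U(\fg)$ and $N\in\N$. The convexity theorem \cite{B86} implies
\begin{equation}\label{conv}
\eta(Y)\le|\eta|\,\ell(\bar n\exp Y)\qquad(\bar n\in\bar N_0,\ Y\in\aq,\ \eta\text{ dominant}).
\end{equation}

We call $\varphi\geq0$ \emph{slowly varying} if $\varphi(gx)\le C\varphi(x)$, with $C$ uniform for $g$ in compact sets. Examples are $\varphi_N$ and $\Theta e^{-\varepsilon\ell}$. If $\varphi$ is slowly varying, so is $\cR_Q\varphi$, which is therefore locally bounded or identically infinite. Fix a non-zero $h\geq0$ in $C_c^\infty(K\backslash G/K)$. Then $h*\varphi$ is comparable to $\varphi$, and each of its derivatives is $O(\varphi)$.

For indivisible $\beta\in\Sq$, write the centralizer of $\ker\beta$ as $M_\beta\exp(\ker\beta)$ in the usual way. The symmetric space $X_\beta$ of $M_\beta$ has split rank one.

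\begin{Lemma}\label{res}
The space $X_\beta$ has a $K$-spherical discrete series representation if and only if $\beta$ is residual. In that case $\cC_\ds(X_\beta)$ contains a positive $K$-invariant function which is even on $\R Y_\beta$.
\end{Lemma}

\begin{proof}
If $m_{2\beta}^->0$, choose $0\neq Z\in\fg_{2\beta}$ with $\sigma\theta Z=-Z$. Then $\operatorname{ad}(Z)\circ\theta$ is a bijection of $\fg_\beta$ that anticommutes with $\sigma\theta$, so $m_\beta^+=m_\beta^-$. Hence the Jacobian of $X_\beta$ is a multiple of $\sinh^as\,\cosh^bs$, where $a=m_\beta^++m_{2\beta}^+$ and
$$
(s,b)=(\beta,\ m_\beta^-+m_{2\beta}^+)\ \text{ if }m_{2\beta}^-=0,\qquad
(s,b)=(2\beta,\ m_{2\beta}^-)\ \text{ otherwise}.
$$
So $\beta$ is residual if and only if $b>a+2$. The radial Laplacian is a multiple of the Jacobi operator $\partial_s^2+(a\coth s+b\tanh s)\partial_s$. This operator has a smooth square integrable eigenfunction exactly when $b>a+2$, see \cite[Section 2]{Ko}, and then $\cosh^{1-b}s$ is one.
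\end{proof}

\section{Formulas for $\cH_Q$}\label{S2}

Let $Q\supseteq A$ be a minimal parabolic subgroup. Choose $\Sq^+$ so that the roots in $\Sigma(Q)\cap\sigma\theta\Sigma(Q)$ restrict to \emph{negative} roots. Our $P_0$ is thus opposite to that of \cite{BKS}. Put $U=N_Q\cap\bar N_0$. The integral \eqref{R} can be taken over $U$, see \cite[Section 2.1]{BK}. For $K$-invariant $\phi$ and $Y\in\aq$ we define
$$
\cH_Q\phi(Y)=e^{\rho_Q(Y)}\cR_Q\phi(\exp Y)=e^{\rho(Y)}\int_U\phi(u\exp Y)\,du .
$$
This determines $\cR_Q\phi$, which is left $K$-invariant, right $N_Q$-invariant, and transforms by a character under $\exp\ah$ on the right.

Let $\cW$ be a set of representatives for the open $P_0$-orbits in $X$, with $e\in\cW$, as in \cite{BKS}. For $v\in\cW$, let $E_v(\lambda)=E^\circ(P_0:\delta_v:\lambda)$ be the normalized Eisenstein integral for the trivial $K$-type. Put $E=E_e$ and
$$
\cF\phi(\lambda)=\int_X\phi\,E(\lambda)\,dx\qquad(\phi\in C_c^\infty(X)^K).
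$$
We use the following known facts, all valid in arbitrary rank. In them $\phi\in C_c^\infty(X)^K$.

\begin{enumerate}[(F1)]
\item (\cite{B92,BS97,BS99}.) The $E_v$ are meromorphic in $\lambda$. Their singular set is a union of hyperplanes $\langle\lambda,\gamma\rangle=s$ with $\gamma\in\Sq$, and it does not meet $i\aq^*$. Off this set, $|E_v(\lambda)|\le Ce^{C\ell}$ locally uniformly in $\lambda$. Only finitely many singular hyperplanes meet the tube $\{\Re\lambda(Y_\beta)>-1,\ \beta\in\Delta\}$. After clearing them with a polynomial, $\cF\phi$ decreases rapidly in $\Im\lambda$ on this tube, locally uniformly in $\Re\lambda$. The map $\phi\mapsto\cF\phi|_{i\aq^*}$ is continuous for the Schwartz topologies.

\item (\cite{B88,BS97}.) Up to a constant, $E_v(\lambda)$ is the function $E(v^{-1}\lambda)$ attached to $v^{-1}\Sq^+$. For $\beta\in\Delta$ we have $E_v(\lambda)=\sum_wE_w(s_\beta\lambda)\,C_{w,v}(\lambda(Y_\beta))$, with meromorphic functions $C_{w,v}$ of one variable.

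\item (\cite[Theorem 4.7]{BS99}.) For $Y\in\aq^+$, sufficiently dominant $\eta$ and a suitable Lebesgue measure $d\lambda$,
$$
J(Y)^{1/2}\phi(\exp Y)=\int_{\eta+i\aq^*}\Phi(\lambda,Y)\,\cF\phi(\lambda)\,d\lambda .
$$
Here $\Phi(\lambda,Y)=\sum_{\nu\in\N\Delta}a_\nu(\lambda)e^{-(\lambda+\nu)(Y)}$, with $a_0=1$, is $J^{1/2}$ times the Harish-Chandra series eigenfunction of the radial Laplacian.

\item (\cite[Sections 5 and 6]{BK}; see also the proof of \cite[Lemma 5]{BKS}.) For sufficiently dominant $\Re\lambda$ we have, with absolute convergence,
$$
\int_{\aq}\cH_Q\phi(Y)e^{\lambda(Y)}\,dY=c_Q(\lambda)\,\cF\phi(\lambda),
$$
where $c_Q$ is the partial $c$-function of $U$, shifted by $\rho_{Q,\fh}$.
\end{enumerate}

We take $dY$ dual to $d\lambda$. By the Gindikin--Karpelevich formula \cite[Chapter IV, \S6]{He} and the duplication formula, $c_Q(\lambda)$ is a positive multiple of
\begin{equation}\label{c}
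\prod_\alpha\mathrm B\Big(\frac{z_\alpha}2,\frac{m_\alpha}4+\frac{m_{2\alpha}}2\Big)\,
\mathrm B\Big(\frac{z_\alpha+1}2,\frac{m_\alpha}4\Big),
\qquad z_\alpha=\frac{\langle\rho_{Q,\fh}-\lambda,\alpha\rangle}{\langle\alpha,\alpha\rangle}.
\end{equation}
The product runs over the indivisible roots of $\fa$ in the Lie algebra of $U$, and $\mathrm B$ is the beta function. Since
$$
\mathrm B(z/2,p)=2\int_0^\infty e^{-zs}(1-e^{-2s})^{p-1}\,ds,
$$
we have $c_Q(\lambda)=\int e^{-\lambda}\,d\mu$ for a positive measure $\mu$ on $\Gamma$, a convolution of measures on rays. If $Q\in\cP_\fh$, then $\mu$ has polynomial growth. In that case $1/c_Q$ is holomorphic and, by Stirling's formula, polynomially bounded on
$$
T_\varepsilon=\{\lambda:\Re\lambda\text{ lies within distance $\varepsilon$ of the dominant cone}\}
$$
for small $\varepsilon>0$.

The next lemma is a variant of Gangolli's estimate for the Harish-Chandra series.

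\begin{Lemma}\label{series}
For small $\varepsilon>0$ there are complex measures $\gamma_\nu$ on $\Gamma$ with $a_\nu(\lambda)=\int e^{-\lambda}d\gamma_\nu$ such that the norms $\|\gamma_\nu\|=\int e^{\varepsilon|Z|}\,d|\gamma_\nu|(Z)$ satisfy
$$
\sum_\nu\|\gamma_\nu\|\,e^{-\nu(Y)}<\infty\qquad(Y\in\aq^+).
$$
\end{Lemma}

\begin{proof}
Conjugation by $J^{1/2}$ turns the radial Laplacian into the Euclidean Laplacian minus $|\rho|^2+\sum_{\xi\neq0}d_\xi e^{-\xi}$. This series runs over $\N\Delta$ and converges absolutely on $\aq^+$. Hence
$$
\langle\nu,\nu+2\lambda\rangle\,a_\nu=\sum_{\xi\ne0}d_\xi\,a_{\nu-\xi}.
$$
The function $\langle\nu,\nu+2\lambda\rangle^{-1}=\int_0^\infty e^{-s|\nu|^2}e^{-2s\langle\lambda,\nu\rangle}ds$ is the Laplace transform of a measure on a ray in $\Gamma$. Its norm is at most $2|\nu|^{-2}$ if $4\varepsilon\le|\nu|$. Starting from the Dirac measure $\gamma_0$, we define $\gamma_\nu$ by the recursion, with convolution in place of multiplication.

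For $Y\in\aq^+$ the numbers $b_\nu=\|\gamma_\nu\|e^{-\nu(Y)}$ then satisfy
$$
b_\nu\le2|\nu|^{-2}\Big(\sum_\xi|d_\xi|e^{-\xi(Y)}\Big)\max_{\xi\neq0}b_{\nu-\xi}.
$$
So they are bounded. Applying this to $Y/2$ gives the assertion.
\end{proof}

For $\phi\in C_c^\infty(X)^K$ and sufficiently dominant $\eta$ put
$$
u(Y)=\int_{\eta+i\aq^*}\cF\phi(\lambda)e^{-\lambda(Y)}\,d\lambda .
$$
Then $u=O(e^{-\eta})$, and (F3) and (F4) become
\begin{align}
J(Y)^{1/2}\phi(\exp Y)&=\sum_\nu e^{-\nu(Y)}\int_\Gamma u(Y+Z)\,d\gamma_\nu(Z)&&(Y\in\aq^+),\label{phi}\\
\cH_Q\phi(Y)&=\int_\Gamma u(Y+Z)\,d\mu(Z)&&(Y\in\aq).\label{H}
\end{align}

\begin{Lemma}\label{rk1}
Assume that $\dim\aq=1$, $\Delta=\{\beta\}$ and $Q\in\cP_\fh$.
\begin{enumerate}[(i)]
\item If $\beta$ is not residual, then $E(\lambda)$ is holomorphic for $\Re\lambda(Y_\beta)>0$.
\item If $\beta$ is residual, there are a non-negative $\phi_0\in C_c(X)^K$ and $c,s>0$ such that
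$\int_{-r-1}^{-r}\cH_Q\phi_0(tY_\beta)\,dt\geq ce^{sr}$ for all large $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the results of \cite{BK} that are recalled in \cite[Section 3]{BKS}. In the half plane in (i), the function $c_QE$ has finitely many poles $\lambda_j$. They are real and simple, and their residues $R_j$ lie in $\cC_\ds(X)^K$. For $\phi\in\cC(X)^K$, the function $\cH_Q\phi$ is the sum of a tempered term, which vanishes if $\phi\in\cC_\ds(X)$, and of non-zero multiples of the terms $\langle\phi,R_j\rangle e^{-\lambda_j}$.

As $c_Q$ has neither zeros nor poles in the half plane, (i) follows from Lemma \ref{res}. In case (ii), the positive function of Lemma \ref{res} has a positive transform, so some $R_j$ is non-zero. Choose $\phi\in C_c^\infty(X)^K$ with $\langle\phi,R_j\rangle\neq0$ and put $\phi_0=|\phi|$.
\end{proof}

\section{Growth of $\cH_Q$ on non-negative functions}\label{S3}

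Fix a positive system of $\Sigma\cap\ah^*$, and let $\rho_\fh$ be its half sum. No root in $\ah^*$ is orthogonal to $\rho_\fh$. Given $\Sq^+$, we can therefore define $Q$ by
$$
\Sigma(Q)=\{\alpha:\langle\alpha,\rho_\fh\rangle>0\}\ \cup\
\{\alpha:\langle\alpha,\rho_\fh\rangle=0,\ \alpha|_{\aq}\in-\Sq^+\}.
$$
We say that $Q$ is \emph{adapted} to $\Sq^+$. Then $\rho_{Q,\fh}=\rho_\fh$, so $Q\in\cP_\fh$, and $\Sq^+$ is a valid choice for $Q$ in Section \ref{S2}.

\begin{Prop}\label{harnack}
Let $Q$ be adapted and $\beta\in\Delta$. For every sufficiently large $r$ there is a $C>0$ such that
\begin{equation}\label{mono}
\int_{r'}^{r'+1}\cH_Q\phi(Y'+tY_\beta)\,dt\le C\int_r^{r+1}\cH_Q\phi(Y'+tY_\beta)\,dt
\end{equation}
for all $r'\geq r$, all $Y'\in\ker\beta$ and all $K$-invariant Borel functions $\phi:X\to[0,\infty]$.
\end{Prop}

\begin{proof}
\emph{Step 1: the case $\Delta=\{\beta\}$, $\Sigma\cap\ah^*=\emptyset$.}
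Both sides of \eqref{mono} are Radon measures on $K\backslash X$ as functionals of $\phi$. So we may assume that $\phi\in C_c^\infty(X)^K$. Here $\Gamma=\R_{\geq0}Y_\beta$, and we regard all functions as functions of $t$ on the line $Y'+tY_\beta$. Put $w(t)=\mu([t-1,t])$. By \eqref{H},
$$
\int_r^{r+1}\cH_Q\phi\,dt=\int u(t)\,w(t-r)\,dt .
$$
There is a constant $C_1$ such that
\begin{equation}\label{w}
w(t)\le C_1w(t')\qquad(t\le t').
\end{equation}
Indeed, since $\rho_\fh=0$, one convolution factor of $\mu$ is a multiple of $(1-e^{-\kappa s})^{p-1}ds$ on $s>0$, with $\kappa,p>0$. For this factor alone, $w$ vanishes for $t\le0$ and increases on $[0,1]$. On $[1,\infty)$ it is positive and continuous, with a positive limit. So it satisfies \eqref{w}, and \eqref{w} is preserved under convolution with positive measures.

Put $\|f\|_r=\int|f(t)|\,w(t-r)\,dt$, and let $\tilde\phi\geq0$ be the left-hand side of \eqref{phi}. We have $\|u\|_r<\infty$. By \eqref{phi} and \eqref{w},
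$$
\|\tilde\phi-u\|_r\le C_1\sum_{\nu\ne0}e^{-r\nu(Y_\beta)}\|\gamma_\nu\|\;\|u\|_r\le\tfrac13\|u\|_r
$$
for all $r$ beyond a bound that does not depend on $\phi$ or $Y'$. Because $\tilde\phi$ is non-negative, this gives
$$
\int_r^{r+1}\cH_Q\phi\,dt\geq\|\tilde\phi\|_r-\tfrac13\|u\|_r\geq\tfrac13\|u\|_r .
$$
By \eqref{w}, the left-hand side of \eqref{mono} is at most $\|u\|_{r'}\le C_1\|u\|_r$. This proves \eqref{mono} with $C=3C_1$.

\emph{Step 2: descent.}
In the general case put
$$
\Sigma_\beta=\{\alpha\in\Sigma:\langle\alpha,\rho_\fh\rangle=0,\ \alpha|_{\aq}\in\R\beta\}.
$$
This set is disjoint from $\ah^*$, and we claim that it is not empty. The reflection $s_\beta$ is the restriction to $\aq$ of an element $s$ of the Weyl group of $\Sigma$, see \cite[p.~165]{Ro}. After multiplying $s$ by an element of the Weyl group of $\Sigma\cap\ah^*$, we may assume that it fixes $\rho_\fh$. It also fixes $\ker\beta$ pointwise. By Chevalley's lemma it is a product of reflections in roots of $\Sigma_\beta$, which proves the claim.

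Let $L$ be the centralizer in $G$ of $\ker\beta$ and of the vector dual to $\rho_\fh$. It is stable under $\sigma$ and $\theta$ and has root system $\Sigma_\beta$. Thus Step 1 applies to $L$, $H_L=(L\cap H)_e$ and $Q\cap L$. Moreover, $L$ is the Levi component of a parabolic subgroup $LN'\supseteq Q$. Let $\fn_1$ be the sum of the root spaces with $\langle\alpha,\rho_\fh\rangle>0$. Then
$$
\fn_Q\cap\fh\subseteq\fn_Q\cap\sigma\fn_Q=\fn_1\subseteq\fn' .
$$
Let $\delta$ be the absolute value of the determinant of $H_L$ acting on $\fn'/\fn'\cap\fh$. The roots of $\fn_1$ outside $\ah^*$ occur in pairs $\alpha,\sigma\alpha$. So the differential of $\delta$ on $\ah$ is the restriction of $2\rho(\fn')-\rho(\fn_1)-\rho_\fh$, where $\rho(\cdot)$ denotes the half sum of roots. All three terms are orthogonal to $\Sigma_\beta$. Hence there is a positive character $\chi$ of $L$ such that $\delta_0=\delta/\chi|_{H_L}$ is trivial on $\exp\ah$. Put
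$$
\psi(l)=\chi(l)\int_{N'/N'\cap H}\phi(ln)\,dn\qquad(l\in L).
$$
This function is non-negative and left $K\cap L$-invariant, and $\psi(lh)=\delta_0(h)^{-1}\psi(l)$ for $h\in H_L$. As $Y_\beta\in[\fl,\fl]$, characters of $L$ are trivial on $\exp\R Y_\beta$. By Fubini's theorem, $\cH_Q\phi(Y'+tY_\beta)$ therefore equals
\begin{equation}\label{desc}
e^{t\rho_{Q\cap L}(Y_\beta)}\int_{N_Q\cap L}\psi(\exp(Y'+tY_\beta)n)\,dn
\end{equation}
up to a positive factor that does not depend on $t$. If $\delta_0=1$, Step 1 finishes the proof.

\emph{Step 3: the case $\delta_0\neq1$.}
We first show that $\Sigma_\beta\subseteq\aq^*$. The differential of $\delta_0$ is the inner product with a non-zero $Z_0\in\fp\cap\fh_L$ that is central in $\fh_L$ and orthogonal to $\fa$. Since $Z_0$ commutes with $\ah$, it is a sum of root vectors for roots in $\Sigma_\beta\cap\aq^*$.

Suppose that $\gamma\in\Sigma_\beta\setminus\aq^*$. We may assume that $\gamma|_{\aq}\in\{\beta,2\beta\}$. If $\alpha\in\{\beta,2\beta\}$ belongs to $\Sigma_\beta$, then $\sigma\gamma=s_\alpha\gamma=\gamma-n\alpha$ with $n\in\{1,2,4\}$. For even $n$, the $\alpha$-string through $\gamma$ would contain a root in $\Sigma_\beta\cap\ah^*$. So $n=1$ and $\alpha=2\beta$, and $Z_0=Z_\alpha+\sigma Z_\alpha$ with $0\ne Z_\alpha\in\fg_\alpha$. Take $0\neq V\in\fg_\gamma$. The component of $[Z_0,V+\sigma V]$ in $\fg_\gamma$ is $[Z_\alpha,\sigma V]$, which is non-zero because $\langle\sigma\gamma,\alpha\rangle<0$. This contradicts the centrality of $Z_0$.

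Thus $L$ has real rank one modulo its center. Using the Mostow decomposition, define
$$
\omega(k\exp Z_1\exp Z_2)=\delta_0(\exp Z_2)\qquad
(k\in K\cap L,\ Z_1\in\fl\cap\fp\cap\fq,\ Z_2\in\fl\cap\fp\cap\fh).
$$
Then $\omega\psi$ is a $K\cap L$-invariant function on $L/H_L$, so Step 1 applies to it. It remains to show that $\log\omega$ is bounded on the elements that occur in \eqref{desc} for $t\ge r$.

The central factor $\exp Y'$ does not affect $\omega$. Let $S$ be the rank one factor of $(K\cap L)\backslash L$, and let $S_H\subseteq S$ be the totally geodesic orbit of $H_L$ through the origin. For $l=\exp(tY_\beta)n$, the value $\omega(l)$ is a continuous function of the point of $S_H$ nearest to the image of $l$. For $t\geq r$ and $n\in N_Q\cap L$ these images fill a horoball. By \eqref{conv}, its distance to $S_H$ is at least $r$. The curvature of $S$ is bounded above by a negative constant, so a convex set far enough from $S_H$ has a bounded projection to $S_H$. This completes the proof.
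\end{proof}

\begin{Prop}\label{growth}
Let $Q$ be adapted. Let $\phi\geq0$ be a $K$-invariant Borel function for which $\cH_Q\phi$ is locally integrable. Then for all $R,\varepsilon>0$
$$
\int_{\Gamma+B_R}\cH_Q\phi(Y)\,e^{-\varepsilon|Y|}\,dY<\infty .
$$
\end{Prop}

\begin{proof}
Let $Y_*$ be the vector in the span of $\Gamma$ with $\langle Y_*,Y_\beta\rangle=1$ for all $\beta\in\Delta$. It lies in the relative interior of $\Gamma$. So for large $T$ the set
$$
\Omega=\Gamma-TY_*+(B_T\cap\Gamma^\perp)
$$
contains $\Gamma+B_R$. Let $p_\beta$ be the orthogonal projection onto $\ker\beta$. Distinct simple roots have non-positive inner product, so $p_\beta\Gamma\subseteq\Gamma$. Also $p_\beta(-TY_*)=-TY_*+TY_\beta$. Hence
\begin{equation}\label{stable}
p_\beta\Omega+\R_{\geq0}Y_\beta\subseteq\Omega .
\end{equation}

Fix $r\geq1$ for which Proposition \ref{harnack} holds for all $\beta\in\Delta$. For $Y=\sum x_\beta Y_\beta\in\Gamma$ we have $|Y|^2=\sum x_\beta\langle Y,Y_\beta\rangle$, and $\Omega$ is within bounded distance of $\Gamma$. So there are $\kappa\in(0,1)$ and $s_0$ such that every $Y\in\Omega$ with $|Y|\geq s_0$ satisfies
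$$
\langle Y,Y_\beta\rangle\geq\kappa|Y|\geq r\quad\text{for some }\beta\in\Delta .
$$
For this $\beta$ we have $|p_\beta Y|\le\sqrt{1-\kappa^2}\,|Y|$. Choose $\vartheta$ with $\sqrt{1-\kappa^2}<\vartheta<1$, and enlarge $s_0$ so that $\sqrt{1-\kappa^2}\,s+r+1\le\vartheta s$ for $s\geq s_0$.

Let $m(s)$ be the integral of $\cH_Q\phi$ over $\Omega\cap B_s$. On each line parallel to $Y_\beta$, the part with $r\le t\le s$ is covered by at most $s$ unit intervals, to which we apply \eqref{mono}. In view of \eqref{stable} we obtain
$$
m(s)\le m(s_0)+C|\Delta|\,s\;m(\vartheta s)\qquad(s\geq s_0).
$$
Iterating $O(\log s)$ times gives $m(s)\le m(s_0)\exp(C'(\log s)^2)$ for large $s$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

The sets $K\exp(\aq^+)H$, for the various chambers, cover $X$ up to a null set. So we fix $\Sq^+$ with its adapted $Q$, and show that $\phi\circ\exp=0$ almost everywhere on $\aq^+$.

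Let $g\in C_c^\infty(\aq^+)$ have support in $B_R$, and put $\tilde g(\lambda)=\int g(Y)\Phi(\lambda,Y)\,dY$. Take $\varepsilon>0$ small. We have $|a_\nu|\le\|\gamma_\nu\|$ on $T_\varepsilon$. Lemma \ref{series} and integration by parts show that $\tilde g$ is holomorphic on $T_\varepsilon$, with
$$
|\tilde g(\lambda)|\le C_N(1+|\lambda|)^{-N}e^{R|\Re\lambda|}\qquad(N\in\N).
$$
The same is then true of $\tilde g/c_Q$. Hence
$$
f(Z)=\int_{\eta+i\aq^*}\frac{\tilde g(\lambda)}{c_Q(\lambda)}\,e^{\lambda(Z)}\,d\lambda
$$
does not depend on $\eta\in T_\varepsilon\cap\aq^*$, and $|f(Z)|\le Ce^{\eta(Z)+R|\eta|}$ with $C$ independent of $\eta$. Letting $\eta$ tend to infinity along dominant rays shows that $f$ is supported in $\Gamma+B_R$. Taking $|\eta|=\varepsilon$ shows that $|f(Z)|\le C'e^{-\varepsilon|Z|}$.

For $\psi\in C_c^\infty(X)^K$, the facts (F3) and (F4) give
\begin{equation}\label{dual}
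\int_{\aq^+}J(Y)^{1/2}\psi(\exp Y)g(Y)\,dY=\int_{\aq}\cH_Q\psi(Z)f(Z)\,dZ .
\end{equation}
Both sides are Radon measures on $K\backslash X$ as functionals of $\psi$. The right-hand one is dominated by $\psi\mapsto\int\cH_Q\psi\,|f|$. By Proposition \ref{growth}, applied to $|\phi|$, the function $\phi$ is integrable for this dominating measure. Therefore \eqref{dual} holds with $\psi=\phi$. Its right-hand side is then zero by hypothesis, and $g$ was arbitrary. \qed

\section{Convergence of the cuspidal integrals}\label{S5}

We begin with spaces that have no residual root.

\begin{Lemma}\label{holo}
If $\Sq$ has no residual root, then $E$ has no singular hyperplane $\langle\lambda,\gamma\rangle=s$ with $\gamma\in\Sq^+$ and $\Re s>0$.
\end{Lemma}

\begin{proof}
We prove this for all $E_v$, by induction on the height of the indivisible root $\gamma$. If $\gamma$ is not simple, choose $\beta\in\Delta$ such that $s_\beta\gamma$ is positive and of smaller height. The functional equation in (F2) then gives the induction step, because its coefficients are singular only along hyperplanes orthogonal to $\beta$. So let $\gamma=\beta\in\Delta$. By the first part of (F2) it suffices to treat $E=E_e$, for every positive system.

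Write $\bar N_0=\bar N_\beta(\bar N_0\cap M_\beta)$, where $\bar N_\beta$ is the unipotent radical of the parabolic subgroup $M_\beta\exp(\ker\beta)\bar N_0$. Put $z=\lambda(Y_\beta)$ and $\lambda'=\lambda|_{\ker\beta}$, and let $E^\beta(z)$ be the function $E$ of $X_\beta$. We apply (F4) with $U=\bar N_0$, once on $X$ and once on $X_\beta$. For $\phi\in C_c^\infty(X)^K$ and sufficiently dominant $\Re\lambda$ this gives
\begin{equation}\label{stages}
c'(\lambda)\cF\phi(\lambda)=\int_{\ker\beta}\int_{X_\beta}\int_{\bar N_\beta}
\phi(\bar nm\exp Y')\,E^\beta(z)(m)\,e^{(\lambda'+\rho)(Y')}\,d\bar n\,dm\,dY'.
\end{equation}
Here $c'$ is a positive multiple of the part of \eqref{c} that comes from the roots of $\bar N_\beta$.

Let $D$ be a disc with compact closure in $\{\Re z>0\}$. By Lemma \ref{rk1}(i) and (F1), $E^\beta$ is holomorphic on $D$ and $|E^\beta(z)(m)|\le Ce^{C\ell(m)}$ there. Suppose that $\bar nm\exp Y'$ lies in the support of $\phi$. Applying \eqref{conv} to the positive systems $\Sq^+$ and $s_\beta\Sq^+$, we find
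$$
\eta\big(Y'+\ell(m)Y_\beta\big)\le R|\eta|\qquad(\eta\text{ dominant}),
$$
where $R$ bounds $\ell$ on the support of $\phi$. In particular the inner integral has compact support in $m$, which justifies the use of (F4) on $X_\beta$. It also follows that $E^\beta(z)(m)e^{(\lambda'-\rho)(Y')}$ is bounded on the support of $\phi$ if $z\in D$ and $\Re\lambda'$ is sufficiently dominant, locally uniformly in $\lambda'$.

Now $e^{2\rho(Y')}d\bar n\,dm\,dY'$ is the invariant measure on an open subset of $X$, up to a finite covering. So the right-hand side of \eqref{stages} is holomorphic for these $(z,\lambda')$. For sufficiently dominant $\Re\lambda'$, the factor $c'$ is holomorphic and has no zeros there. As $D$ and $\phi$ are arbitrary, no hyperplane $z=z_0$ with $\Re z_0>0$ is singular for $E$.
\end{proof}

\begin{Prop}\label{temp}
Assume that $\Sq$ has no residual root, and let $Q\in\cP_\fh$. Then there are $N$, $d$ and $C$ such that
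$$
\cH_Q\varphi_N(Y)\le C(1+|Y|)^d\qquad(Y\in\aq).
$$
\end{Prop}

\begin{proof}
By Lemma \ref{holo} and (F1), we may move the contour in the definition of $u$ to $i\aq^*$. Hence $\phi\mapsto u$ is continuous for the Schwartz topologies of $X$ and $\aq$. Since $\mu$ has polynomial growth, \eqref{H} gives
$$
|\cH_Q\phi(Y)|\le p(\phi)(1+|Y|)^d\qquad(\phi\in C_c^\infty(X)^K)
$$
for a continuous seminorm $p$ on $\cC(X)$. If $N$ is large, $p$ is bounded on the functions $h*(\mathbf 1_{\{\ell\le r\}}\varphi_N)$, $r>0$. These increase to $h*\varphi_N$, which is comparable to $\varphi_N$. The result follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Sufficiency.}
Let $\Sigma_1,\dots,\Sigma_k$ be the irreducible components of $\Sq$. The root spaces of $\Sigma_i$ generate an ideal $\fg_i$ of $\fg$ that is stable under $\sigma$ and $\theta$. Let $X_i$ be the corresponding symmetric space and put $\fa_i=\aq\cap\fg_i$. An element $Q\in\cP_\fh$ induces parabolic subgroups $Q_i$ of the same kind for the $X_i$.

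The group $U$ is the product of the groups $U_i$ of the factors, $\Theta$ is the product of the functions $\Theta_i$, and $\ell\geq\ell_i$. With the evident notation we obtain
\begin{equation}\label{prod}
\cH_Q\varphi_{kN}(Y_1+\dots+Y_k)\le\prod_i\cH_{Q_i}\varphi_{i,N}(Y_i)\qquad(Y_i\in\fa_i).
\end{equation}
Let $N$ be large. If $\Sigma_i$ has no residual root, the $i$-th factor is finite by Proposition \ref{temp}. Otherwise $\Sigma_i$ has rank one, and $\cH_{Q_i}$ is continuous on $\cC(X_i)^K$ by \cite[Section 7.5]{BK}. The last step of the proof of Proposition \ref{temp} then shows that the factor is again finite.

So $\cR_Q\varphi_{kN}$ is locally bounded. Consequently \eqref{R} converges absolutely on $\cC(X)$ and defines a continuous equivariant map $\cC(X)\to C^\infty(G)$.

\emph{Necessity.}
Let $\beta$ be a residual root in a component of rank at least $2$. Choose $\Sq^+$ with $\beta\in\Delta$, and let $Q$ be adapted. Then $Q\cap M_\beta$ belongs to the class $\cP_\fh$ of $X_\beta$. Let $\phi_0$ and $s$ be given for it by Lemma \ref{rk1}(ii). Put $\varphi=\Theta e^{-\varepsilon\ell}$, with $\varepsilon>0$ to be chosen.

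We have $U=(U\cap\bar N_\beta)(U\cap M_\beta)$. Let $Y'\in\ker\beta$ lie in the closure of $\aq^+$. The function $\varphi$ is slowly varying, $\phi_0$ has compact support, and $\exp Y'$ commutes with $M_\beta$. Hence, for $u'$ in a fixed compact neighborhood of $e$ in $U\cap\bar N_\beta$,
$$
\varphi(u'm\exp Y')\geq c\,e^{-\rho(Y')-\varepsilon|Y'|}\phi_0(m)\qquad(m\in M_\beta).
$$
Integration gives
\begin{equation}\label{low}
\cH_Q\varphi(Y'+tY_\beta)\geq c'e^{-\varepsilon|Y'|}\,\cH_{Q\cap M_\beta}\phi_0(tY_\beta).
\end{equation}

Choose $Y_1=\sum_{\gamma\in\Delta}x_\gamma Y_\gamma$ in $\ker\beta$ with $\gamma(Y_1)>0$ for all simple $\gamma\neq\beta$. Then $x_\gamma>0$ for these $\gamma$. Since $\beta$ has a neighbor in the Dynkin diagram,
$$
x_\beta=-\sum_{\gamma\neq\beta}x_\gamma\langle Y_\gamma,Y_\beta\rangle>0 .
$$
Moreover, $Y_1-x_\beta Y_\beta\in\Gamma$. For large $r$, integrate \eqref{low} over $|Y'-rY_1|\le1$ and $-rx_\beta-1\le t\le-rx_\beta$. This is a subset of $\Gamma+B_2$ on which $|Y|=O(r)$, and the integral is at least $c''e^{r(sx_\beta-\varepsilon|Y_1|)}$.

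Choose $\varepsilon<sx_\beta/|Y_1|$. Then the conclusion of Proposition \ref{growth} fails for $\varphi$, so $\cH_Q\varphi$ is not locally integrable. It follows that $\cR_Q\varphi$ is identically infinite. The same is true for the Schwartz function $h*\varphi$.
\end{proof}

\section{Cuspidal integrals of the discrete series}\label{S6}

We use the following elementary fact. An exponential polynomial of polynomial growth on a real vector space has purely imaginary exponents. It therefore vanishes identically if it tends to $0$ along every ray of an open cone.

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, (i) implies (ii). Assume (ii). If $\Sq$ does not span $\aq^*$, there is no discrete series, so we assume that it does.

Suppose that every component of $\Sq$ contains a residual root. Then all components have rank one. The product of the even functions from Lemma \ref{res} is a Weyl invariant function on $\aq$, and it extends to a smooth $K$-invariant function on $X$ by \cite[Section 4]{FJ}. This extension is square integrable and finite under the center $Z(\fg)$ of $U(\fg)$, contrary to (ii).

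So some component $\Sigma_1$ has no residual root. Let $Q\in\cP_\fh$. By \eqref{prod} and Proposition \ref{temp}, for suitable $N$ and $d$,
$$
\cH_Q\varphi_N(Y)\le C(1+|Y|)^d\qquad(Y\in\fa_1).
$$
Let $\phi$ be a $K$-finite function of a discrete series representation. For $g\in G$ put
$$
F(Y)=e^{\rho_Q(Y)}\cR_Q\phi(g\exp Y)\qquad(Y\in\fa_1).
$$
The function $\cR_Q\phi$ is $Z(\fg)$-finite and right $N_Q$-invariant. The center of the enveloping algebra of the Levi component is finite over the image of the Harish-Chandra homomorphism. Hence $F$ is an exponential polynomial.

Since $|\phi(g\,\cdot\,)|\le C\varphi_{N+d+1}$, the function $F$ has polynomial growth. If $Y$ lies in the closure of $\aq^+$, then $\ell\geq|Y|$ on $U\exp Y$ by \eqref{conv}, so $|F(Y)|\le C'(1+|Y|)^{-1}$. Thus $F=0$ and $\cR_Q\phi(g)=0$. Now (i) follows from the continuity of $\cR_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
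The hypothesis on the centralizer means that $\Sigma\cap\ah^*=\emptyset$. So every $\bar P_0$ belongs to $\cP_\fh$. Write $P=M_PA_PN_P$ with $A_P\subseteq A_\fq$. Put $L=M_PA_P$ and $X_P=M_P/M_P\cap H$.

\emph{Convergence.}
The function $\psi(ma)=a^{\rho_P}\cR_P\varphi_N(ma)$ on $L/L\cap H$ is $K\cap L$-invariant and slowly varying. Given $Y\in\aq$, choose $\Sq^+$ such that $N_P\subseteq\bar N_0$ and the positive roots of $L$ are non-negative on $Y$. Let $\rho_L$ be the half sum of these roots. Then
$$
\cH_{\bar P_0}\varphi_N(Y)=e^{\rho_L(Y)}\int_{\bar N_0\cap L}\psi(\bar n\exp Y)\,d\bar n\geq c\,e^{\rho_L(Y)}\psi(\exp Y).
$$
Proposition \ref{temp} now gives absolute convergence. It also gives a continuous seminorm $p$ on $\cC(X)$ such that
\begin{equation}\label{RP}
a^{\rho_P}|\cR_P\phi(kma)|\le p(\phi)\,\Theta_{X_P}(m)\,(1+\ell(m)+|\log a|)^d
\end{equation}
for $k\in K$, $m\in M_P$ and $a\in A_P$.

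\emph{The discrete series is annihilated.}
Let $P\neq G$. The argument for $F$ in the preceding proof applies to the function $e^{\rho_P(Y)}\cR_P\phi(g\exp Y)$ on $\fa_P$. Hence $\cR_P$ vanishes on $\cC_\ds(X)$.

\emph{The converse.}
The joint kernel of the $\cR_P$ is closed and $K$-invariant. So it suffices to treat $\tau$-spherical functions, where $\tau$ is a finite dimensional unitary representation of $K$. We recall the form of the Plancherel theorem that we need; see \cite{CD,D98} and the summary in \cite[Sections 3--7]{D02}.

Let $\xi$ be a $\tau|_{K\cap M_P}$-spherical function of the discrete series of $X_P$. It is a Schwartz function. Put $\xi_\nu(namH)=a^{\nu+\rho_P}\xi(m)$ on $PH$, and $\xi_\nu=0$ elsewhere. The Eisenstein integral
$$
E(P:\xi:\nu)(x)=\int_K\tau(k)^{-1}\xi_\nu(kx)\,dk
$$
converges absolutely for $\Re\nu$ in a translate $\Omega$ of the negative chamber of $P$, and it extends meromorphically. The other open $P$-orbits give the same integrals for conjugates of $P$. The normalized Eisenstein integrals differ from these by a generically invertible meromorphic matrix. They define a continuous Fourier transform $\cF_P$ from $\cC(X:\tau)$ to Schwartz functions on $i\fa_P^*$. If $\cF_P\phi=0$ for all $P\ne G$, then $\phi\in\cC_\ds(X:\tau)$.

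For $\phi\in\cC(X:\tau)$ and $Y\in\fa_P$ put
$$
\Psi_\phi(Y)=e^{\rho_P(Y)}\int_{X_P}\langle\cR_P\phi(m\exp Y),\xi(m)\rangle\,dm .
$$
By \eqref{RP}, $|\Psi_\phi(Y)|\le p'(\phi)(1+|Y|)^d$ for a continuous seminorm $p'$. If $\phi$ has compact support, integration over the open orbit gives, with suitably normalized measures,
$$
\langle\phi,E(P:\xi:\bar\nu)\rangle=\int_{\fa_P}\Psi_\phi(Y)e^{\nu(Y)}\,dY\qquad(\Re\nu\in\Omega).
$$
By the polynomial bound and H\"older's inequality, the right-hand side converges absolutely for $\Re\nu\in t\Omega$, $0<t\le1$. The identity persists there by analytic continuation.

Let $f\in C_c^\infty(i\fa_P^*)$ be supported away from the singularities of the Eisenstein integrals and of the normalizing matrix, and put $\hat f(Y)=\int f(\nu)e^{\nu(Y)}d\nu$. Fix $\nu_0\in\Omega$, integrate the identity at $\nu+t\nu_0$ against $f(\nu)$, and let $t\downarrow0$. Since $e^{t\nu_0}\le1+e^{\nu_0}$, dominated convergence gives
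$$
\int_{i\fa_P^*}f(\nu)\,\langle\phi,E(P:\xi:\bar\nu)\rangle\,d\nu=\int_{\fa_P}\Psi_\phi(Y)\hat f(Y)\,dY .
$$
Both sides are continuous in $\phi\in\cC(X:\tau)$, so this holds for all such $\phi$.

If $\cR_P\phi=0$ for all $P\ne G$, the right-hand side vanishes for all $P\neq G$, $\xi$ and $f$. Then each $\cF_P\phi$ with $P\neq G$ vanishes on a dense set, hence everywhere. We conclude that $\phi\in\cC_\ds(X:\tau)$.
\end{proof}

\end{document}
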